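# THE SPEED OF GLUON SATURATION AT A FINITE NUMBER OF COLORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of the saturation momentum is usually computed after closing the JIMWLK equation by a mean-field or Gaussian approximation. I bound it for the complete equation, at fixed coupling and for a large but finite number of colors $N_c$. The saturation exponent lies between $\lambda-C/N_c^2$ and $\lambda$, where $\lambda=4.883\ldots$ is the Balitsky–Kovchegov value. Behind the front, dipoles are black up to corrections that vanish with $1/N_c$. The high-energy and large-$N_c$ limits of the exponent therefore commute.

## 1 Introduction: Saturation beyond the Gaussian weight function

At small $x$ a hadron is described by a random color field, whose weight function evolves with $Y=\ln(1/x)$ according to the JIMWLK equation [1,2]. Ref. [1] presented this equation together with the saturation formula of the McLerran–Venugopalan (MV) model [3]. That formula assumes a Gaussian weight function. Whether saturation persists for the weight function generated by the evolution was left open.

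The standard answer relies on a closure. At $N_c=\infty$ the dipole amplitude obeys the Balitsky–Kovchegov (BK) equation [4], which gives [5]
$$\ln Q_s^2\simeq\lambda\,\bar\alpha Y,\qquad \lambda=\frac{\chi(\gamma_s)}{\gamma_s}=\chi'(\gamma_s)=4.883\ldots\tag1$$
Here $\bar\alpha=\alpha_sN_c/\pi$, $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ and $\gamma_s=0.6275\ldots$ The Gaussian approximation at finite $N_c$ reduces to the same equation [6,7]. The complete equation has been simulated [8,6], and Ref. [6] finds it 3–5% slower than BK at accessible rapidities. I know of no published proof of a lower bound on its saturation exponent.

The $1/N_c$ expansion does not supply one, since it is made at fixed $Y$. The neglected correlations grow faster than products of averages [9], and the Gaussian approximation misses them [10]. It has even been asked whether they destroy saturation [11]. Nor is it enough that the average amplitude obeys the BFKL equation when it is small. An average can be carried by rare configurations, as happens for directed polymers [12], whereas saturation concerns typical ones.

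I shall control typical configurations through a negative moment of the amplitude. The convexity argument is in the spirit of Donsker and Varadhan [13]. By itself it loses $O(1/N_c)$, because the field might concentrate along a few directions in color space. To exclude this, I add a correction involving two dipoles, following the idea behind hypocoercivity [14].

## 2 The evolution equation and the saturation momentum

I write $N=N_c$, $t=\bar\alpha Y$ and $\mathrm{tr}=N^{-1}\mathrm{Tr}$, with $\mathrm{Tr}\,T^aT^b=\delta^{ab}/2$. Let $U_x\in SU(N)$ be the Wilson line. For a gluon emitted at $z$, define $\nabla^a_x(U_z^\dagger U_x)=i[U_z^\dagger U_x,T^a]$, all other lines being held fixed. The JIMWLK equation reads
$$\partial_t\langle F\rangle=\langle\mathcal LF\rangle,\qquad \mathcal L=\frac1{2\pi N}\int d^2z\sum_{j,a}\Big(\sum_xK^j_{xz}\nabla_x^a\Big)^2,\qquad K_{xz}=\frac{x-z}{|x-z|^2}.\tag2$$
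Here $F$ is a smooth color-singlet function of finitely many Wilson lines, and $x$ runs over their positions. Since $\sum_x\nabla_x^a$ is a global color rotation, any function of $z$ alone may be subtracted from $K_{xz}$.

For a dipole $e=(x,y)$ of size $r$, put
$$V=U_x^\dagger U_y,\qquad S=\mathrm{tr}\,V,\qquad u=1-|S|^2,\qquad\rho=\ln(1/r^2).$$
Lengths are in units of the initial correlation length. The gluon dipole amplitude is $N^2u/(N^2-1)$.

By a *solution* I mean a translation-invariant probability distribution obeying (2), with $\langle u\rangle=O(r^s)$ for some $s>0$ on bounded intervals of $t$. This condition makes the integrals used below converge. At $t=0$ I assume, for some $C_0,\theta_0>0$,
$$\langle u\rangle\le C_0r^{2\gamma_s},\qquad\langle u^{-\theta_0}\rangle\le C_0(1+r^{-2\theta_0}).\tag3$$
Some lower bound is necessary, since fields valued in the center of the group do not evolve [15].

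The MV model satisfies (3) with $\theta_0=1$. Each longitudinal layer multiplies $V$ by an independent isotropic rotation. Thus $V$ is a Brownian motion on $SU(N)$, stopped at a time $\tau$ of order $r^2\ln(1/r)$ for small $r$ and bounded below for $r\ge1$. Its density is $O(\min(1,\tau)^{-(N^2-1)/2})$, while the Haar measure of $\{u<\delta\}$ is $O(\delta^{(N^2-1)/2})$.

**Theorem.** *There are absolute constants $C_*$ and $N_0$ such that, for $N\ge N_0$, every solution satisfying (3) obeys*
$$\langle u\rangle_t\le C_0\,e^{\gamma_s(\lambda t-\rho)},\tag4$$
$$\limsup_{t\to\infty}\ \sup_{0\le\rho\le(\lambda-C_*/N^2)t}\langle|S|^2\rangle_t\le\frac{C_*}N.\tag5$$

Let $1/Q_s$ be the smallest size at which $\langle u\rangle$ reaches a fixed threshold in $(0,1-C_*/N)$. Then (4) and (5) give
$$\boxed{\ \lambda-\frac{C_*}{N_c^2}\le\liminf_{Y\to\infty}\frac{\ln Q_s^2}{\bar\alpha Y}\le\limsup_{Y\to\infty}\frac{\ln Q_s^2}{\bar\alpha Y}\le\lambda\ }\tag6$$

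The bound (4) is elementary. The substance of the theorem is (5).

Below, $N$ is large. The constants $c$, $C$ and those implied by $\lesssim$ and $O(\cdot)$ are absolute, unless stated otherwise. The constant $C'$ may depend on $N$, $C_0$ and $\theta_0$.

## 3 Color dipoles at finite $N_c$

### 3.1 One step of the evolution

Write $\|A\|^2=\mathrm{tr}A^\dagger A$. For an object with a color index, write $|A^a|_*^2=N^{-1}\sum_a\|A^a\|^2$. The basic matrix is
$$B=E^\dagger E=EE^\dagger,\qquad E=V-S.$$
It obeys $0\le B\le4$, $\mathrm{tr}B=u$ and $\|B\|\le\sqrt N\,u$. The quantity $\sqrt u=\min_{\zeta\in\mathbb C}\|U_y-\zeta U_x\|$ satisfies the triangle inequality.

Subscripts 1 and 2 refer to the daughters $e_1=(x,z)$ and $e_2=(z,y)$, so $V=V_1V_2$. I put $\nabla_1=\nabla_x$, $\nabla_2=\nabla_y$ and $\nabla_i\cdot\nabla_j=N^{-1}\sum_a\nabla_i^a\nabla_j^a$. Since $B$ is unchanged by reversing the dipole, each estimate has a counterpart with $1\leftrightarrow2$.

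The Fierz identity $\sum_aT^aAT^a=\frac N2\mathrm{tr}A-\frac1{2N}A$ gives
$$|AT^aA'|_*^2\le\tfrac12\|A\|^2\|A'\|^2,\qquad \tfrac12\|P\|^2-|\mathrm{tr}P|^2\le|PT^a-T^aP^\dagger|_*^2\le\|P\|^2+|\mathrm{tr}P|^2,\tag7$$
and also
$$\nabla_1^2V=-E_1V_2,\qquad 2\nabla_1\!\cdot\!\nabla_2V=E_1E_2+\sigma,$$
$$\frac2N\sum_a\nabla_1^aV^\dagger\nabla_1^aV=\tilde B_1+u_1,\qquad|\nabla_1S|_*^2=\frac q{2N^2}.$$
Here $\tilde B_1=V_2^\dagger B_1V_2$, $\sigma=\mathrm{tr}E_1E_2$ and $q=\|[V_1,V_2]\|^2=\|[E_1,E]\|^2$. They satisfy
$$|\sigma|^2\le u_1u_2,\qquad q\le4u_1,\qquad q\le4\,\mathrm{tr}BB_1.$$

Consider first the second derivatives. With $X=E_1V_2-\sigma$, one has $\nabla_1^2E=-X$ and $E=S_1E_2+X$. Hence
$$\nabla_1^2B=B_2-B+R_1,\qquad R_1=-u_1B_2-X^\dagger X+\frac2N\sum_a\nabla_1^aE^\dagger\nabla_1^aE.$$
The last two terms both contain $\tilde B_1$, with opposite signs. Applying Young's inequality to the scalars $\sigma$ and $\nabla_1S$ gives, for $0<\eta\le1$,
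$$-C(\tilde B_1+u_1)\le R_1\le2\eta\tilde B_1+Cu_1/\eta.\tag8$$
The trace can be taken exactly:
$$\nabla_1^2u=u_1+u_2-u-n,\qquad n=u_1u_2-|\sigma|^2+\frac q{N^2},\qquad0\le n\le u_1u_2+\frac{4u_1}{N^2}.\tag9$$

The mixed derivative $R_{12}=2\nabla_1\cdot\nabla_2B$ consists of $E^\dagger(E_1E_2-\sigma)+\mathrm{h.c.}$ and of a term lying between $\pm\frac2N\sum_{a,i}\nabla_i^aE^\dagger\nabla_i^aE$. Therefore
$$\|R_{12}\|\lesssim\|B_1\|+\|B_2\|,\qquad|\mathrm{tr}R_{12}|\lesssim u_1+u_2.\tag{10}$$

For the first derivatives, put $P_1=S_2E^\dagger E_1$. Then
$$E^\dagger\nabla_1^aE=iP_1T^a+iE^\dagger E_1T^aE_2-iE^\dagger T^aE_1V_2-E^\dagger\nabla_1^aS.$$
Each of the last three terms has $|\cdot|_*^2\lesssim uu_1$. This follows from (7), $\|E^\dagger E_1\|^2\le4\min(u,u_1)$ and $u_2\le2u+2u_1$. Thus
$$|\nabla_1^aB-i(P_1T^a-T^aP_1^\dagger)|_*^2\lesssim uu_1,\qquad\|P_1\|^2\le\mathrm{tr}BB_1,\qquad|\mathrm{tr}P_1|^2\le uu_1.\tag{11}$$
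Consequently
$$|\nabla_1B|_*^2\le(1+\eta)\,\mathrm{tr}BB_1+Cuu_1/\eta,\qquad|\nabla_1u|_*^2\le\frac{2q}{N^2}\le\frac8{N^2}\mathrm{tr}BB_1.\tag{12}$$
Finally, multiplying $E-S_2E_1=V_1E_2-\sigma$ by its adjoint gives
$$\|P_1+P_1^\dagger-(B+B_1-B_2)\|\lesssim u_2.\tag{13}$$

For a singlet function of one dipole, (2) becomes
$$\mathcal LF=\int d\mu\,\nabla_1^2F,\qquad d\mu=\frac{r^2\,d^2z}{2\pi r_1^2r_2^2}.$$
One may equally use $\nabla_2$. Except in Sect. 4.4, I label the daughters so that $e_1$ is the shorter one.

### 3.2 The BFKL solution as an upper bound

By (9), $\partial_t\langle u\rangle\le\int d\mu\,\langle u_1+u_2-u\rangle$. The operator on the right has eigenfunctions $r^{2\gamma}$ with eigenvalues $\chi(\gamma)$.

Choose $0<2\gamma_1<\min(s,1)$ and $\epsilon>0$, and compare $\langle u\rangle$ with
$$C_0r^{2\gamma_s}e^{\chi(\gamma_s)t}+\epsilon\,r^{2\gamma_1}e^{(\chi(\gamma_1)+1)t}.$$
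This function exceeds $\langle u\rangle$ at $t=0$, and also for very small or very large $r$. At a first point of contact the difference would have a strictly positive time derivative, which is impossible. Letting $\epsilon\to0$ proves (4).

Integrating (4) over the shorter daughter gives
$$\int d\mu\,(r_2/r)^{2\gamma'}\langle u_1\rangle\le C(\lambda t-\rho)_++C',\qquad0\le\gamma'\le0.9.\tag{14}$$

## 4 The growth of typical amplitudes

### 4.1 The frame of the front

Fix $\gamma\in[\frac12,\gamma_s]$, to be chosen in Sect. 4.5, and put
$$v=\chi'(\gamma),\qquad\Delta=\chi(\gamma)-\gamma v,\qquad\theta=\min(\theta_0,N^{-2}).$$
I divide out the BFKL solution $\bar u=r^{2\gamma}e^{\chi(\gamma)t}$ and add a regulator $\epsilon>0$:
$$b=B/\bar u+\epsilon,\qquad m=\mathrm{tr}\,b,\qquad\hat b=b/m,\qquad\kappa=\|\hat b\|^2\in[1,N].$$
The number $\kappa$ measures concentration in color space. It is of order one when the eigenvalues of $B$ are comparable, and of order $N$ when one of them dominates.

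With $w_i=(r_i/r)^{2\gamma}$, one has $\chi=\int d\mu\,(w_1+w_2-1)$. Equation (9) becomes
$$(\partial_t+\mathcal L)m=\mathcal Mm-\int d\mu\,\frac n{\bar u},\qquad\mathcal MF=\int d\mu\sum_iw_i[F(e_i)-F(e)].\tag{15}$$

To compare a dipole with its daughters, define
$$p_i=m_i/m,\qquad d_i=\|\hat b_i-\hat b\|^2\le2N,\qquad g(p)=p-1+\frac{p^{-\theta}-1}\theta\ge p-1-\ln p.$$
I shall use three properties of $g$:

- On $[\frac12,2]$, $(p-1)^2\lesssim g$.
- Outside this interval, $1+p+p^{-\theta}\lesssim g$.
- For all $p$, $p\le\frac32g+2$.

Put also
$$\varrho_i=d_i+Ng(p_i),\qquad G_e=\int d\mu\sum_iw_ig(p_i),\qquad D_e=\int d\mu\sum_iw_id_i,\qquad\varrho_e=D_e+NG_e.$$

Call a measure $\nu_i$ *admissible* if $d\nu_i\lesssim w_id\mu$ and its total mass is $O(1)$. An example is $w_1d\mu$ for the shorter daughter. For $p_i\le2$ use $\kappa_i\le2\kappa+2d_i$, and for $p_i>2$ use $\kappa,\kappa_i\le N$. This gives
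$$\int d\nu_i\,p_i\lesssim1+G_e,\qquad\int d\nu_i\,p_i(\kappa+\kappa_i)\lesssim\kappa+\varrho_e,$$
$$\int d\nu_i\,p_i\sqrt{\kappa+\kappa_i}\lesssim\sqrt{\kappa+D_e}+\sqrt N\,G_e.\tag{16}$$
For $\Gamma(A)=\int d\mu\,|\nabla_1A|_*^2$, eqs. (12) and (16) imply
$$\Gamma(b)\lesssim m^2(\kappa+\varrho_e),\qquad\Gamma(m)\lesssim N^{-2}m^2(\kappa+\varrho_e).\tag{17}$$

I average over the dipole orientation and over a window moving with speed $v$. With $\xi=\rho-vt$,
$$[\![F]\!]=\int d\rho\,\Omega(\xi)\langle F(e)\rangle,\qquad\Omega=e^{\gamma\theta\xi}\omega,\qquad\omega=\frac1{(1+\theta^2\xi^2)^2(1+e^{\theta\xi})}.$$
One has $|\Omega'|\le3\theta\Omega$ and $|\Omega''|\lesssim\theta^2\Omega$. By translation invariance, displacing $e$ and rescaling it by a bounded factor changes $[\![F]\!]$ by a bounded factor when $F\ge0$.

In $[\![\mathcal MF]\!]$, shift $\rho$ and expand $\Omega$ to second order. Since $\int d\mu\sum_iw_i(\rho_i-\rho)=-v$, the first-order term cancels the motion of the window. Thus, for $F\ge0$,
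$$\frac d{dt}[\![F]\!]\le[\![(\partial_t+\mathcal L-\mathcal M)F]\!]+C\theta^2[\![F]\!].\tag{18}$$

The quantities to be followed are
$$\mathcal P=[\![m^{-\theta}]\!],\quad\mathcal K=[\![m^{-\theta}\kappa]\!],\quad\mathcal G=[\![m^{-\theta}G_e]\!],\quad\mathcal D=[\![m^{-\theta}D_e]\!],\quad\mathcal S=\Big[\!\!\Big[\bar u^\theta\!\int d\mu\,w_2^{1+\theta}u_1\Big]\!\!\Big].$$
Since $\Omega\bar u^\theta=\omega e^{\theta\Delta t}$, eq. (14) gives
$$\mathcal S\le C'(1+t)e^{\theta\Delta t}.\tag{19}$$

All these integrals converge absolutely for $\epsilon>0$. Indeed $m\ge\epsilon$, and on bounded time intervals (4) bounds $\langle m\rangle$ uniformly in $r$. The identity $E=S_1E_2+X$ likewise bounds $\langle\|b_2-b\|\rangle$ by a multiple of $(r_1/r)^\gamma$ as $r_1\to0$.

### 4.2 A negative moment

From (15),
$$(\partial_t+\mathcal L-\mathcal M)\frac{m^{-\theta}}\theta=m^{-\theta}\Big[-G_e+\int d\mu\,\frac n{\bar um}+(1+\theta)\frac{\Gamma(m)}{m^2}\Big].\tag{20}$$
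The first term is the gain from convexity. It must absorb the non-linear term, which contains $n_0=u_1u_2/(\bar um)\le\min_iw_ip_i$. There are three cases.

1. If $u_2\le N^{-2}$, then $n_0\le N^{-2}w_1p_1$.
2. If $p_2\ge50$, then $g(p_2)\ge40$. Using $w_1\le w_2$,
$$n_0\le\tfrac12\sum_iw_ip_i\le\tfrac34\sum_iw_ig(p_i)+2w_2\le\tfrac45\sum_iw_ig(p_i).$$
3. Otherwise $n_0\le50w_2u_1$ and $m^{-1}\le50N^2w_2\bar u$. Hence $m^{-\theta}n_0\lesssim\bar u^\theta w_2^{1+\theta}u_1$.

The remaining part of $n/(\bar um)$ is at most $4w_1p_1/N^2$. Altogether,
$$\Big[\!\!\Big[m^{-\theta}\!\int d\mu\,\frac n{\bar um}\Big]\!\!\Big]\le\tfrac45\mathcal G+CN^{-2}(\mathcal P+\mathcal G)+C\mathcal S.\tag{21}$$
Combine (17), (18), (20) and (21), and use $\mathcal P\le\mathcal K$. The result is
$$\frac d{dt}\frac{\mathcal P}\theta\le-\frac16\mathcal G+\frac C{N^2}(\mathcal K+\mathcal D)+C\mathcal S.\tag{22}$$
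The noise thus costs $O(N^{-2})$, provided $\mathcal K$ and $\mathcal D$ can be traded for $\mathcal P$.

### 4.3 Concentration in color space

Apply (8) and (12) to $\|b\|^2$. The term $\mathrm{tr}BB_1$ in (12) supplies the missing daughter in the BFKL operator, and
$$(\partial_t+\mathcal L)\|b\|^2\le2\,\mathrm{tr}(b\,\mathcal Mb)+Cm^2\int d\mu\,w_1p_1\big(\eta\sqrt{\kappa\kappa_1}+1/\eta\big).$$

Now take $F=m^{-\theta}\kappa=\|b\|^2m^{-2-\theta}$, and denote its differential by $F_b$. The linear terms in its evolution add up to $F_b[\mathcal Mb]$. Direct calculation gives
$$F(b_i)-F(b)-F_b[b_i-b]=m^{-\theta}\big[p_id_i+(\kappa_i-\kappa)(p_i^{-\theta}-p_i)+\theta\kappa g(p_i)\big].$$
The bracket is at least $\frac14d_i-CNg(p_i)$. For $p_i\in[\frac12,2]$, this follows from $|\kappa_i-\kappa|\le2\sqrt{Nd_i}$. Outside that interval it follows from $|\kappa_i-\kappa|,d_i\le2N$.

Two contributions remain. The non-linear term of (15) enters with a factor $(2+\theta)\kappa\lesssim N$, and is bounded by (21). The second-order terms involving $\nabla_1m$ are bounded, through (17), by
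$$Cm^{-\theta-2}\Big(\kappa\,\Gamma(m)+\sqrt{\kappa\,\Gamma(b)\Gamma(m)}\Big)\lesssim m^{-\theta}N^{-1/2}(\kappa+\varrho_e).$$
Using (16) and (18), I obtain
$$\frac{d\mathcal K}{dt}\le-\frac14\mathcal D+C(\eta+N^{-1/2})(\mathcal K+\mathcal D)+\frac C\eta(\mathcal P+N\mathcal G)+CN\mathcal S.\tag{23}$$

This damps $\mathcal D$ but not $\mathcal K$. A concentrated field whose color direction is the same for all dipoles is not penalized. The noise, however, rotates different dipoles by different angles, as I now show.

### 4.4 Two neighboring dipoles

In complex coordinates, let $e'=(x',y')$ with $x'=x+\alpha(y-x)$ and $y'=x+\beta(y-x)$. Let $[\![\cdot]\!]_2$ include an average over $(\alpha,\beta)$ with a fixed smooth density $\varphi$, supported close to $(i,1+i)$. Primes refer to $e'$. Define
$$\Phi=h\,d',\qquad h=(m+m')^{-\theta},\qquad d'=\|\hat b-\hat b'\|^2.$$

The dipole $e''=(x,y')$ is a daughter of both $e$ and $e'$. In each case the relative position of the emitted gluon has a bounded density, supported away from the endpoints. This gives
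$$[\![\Phi]\!]_2\lesssim\mathcal D,\qquad\mathcal K\lesssim[\![h\kappa]\!]_2+N\mathcal G.\tag{24}$$
The first bound is the triangle inequality through $e''$. It also holds for a bounded density on a slightly larger support. For the second, $m^{-\theta}\lesssim h$ if $m'\le4m$. Otherwise there are two possibilities:

- If $m''>2m$, then $m^{-\theta}\lesssim m^{-\theta}g(m''/m)$.
- If $m''\le2m<m'/2$, then $m^{-\theta}\lesssim m'^{-\theta}g(m''/m')$.

To evolve $\Phi$, subtract $K_{xz}\mathbf 1_{|z-x|>10r}$ from the kernel at all four endpoints. Call the resulting kernels $k_x,k_y,k_{x'},k_{y'}$. They decay as $r/|z|^2$. The measures $k_x^2w_1d^2z$, $k_y^2w_2d^2z$ and $|k_x||k_y|w_id^2z$ are admissible. Hence (17) also holds for the $\Gamma$ built from these kernels, and likewise for $e'$.

The chain rule and (17), with $\kappa,d'\lesssim N$, give
$$(\partial_t+\mathcal L)\Phi=\Phi_b[\dot b]+\Phi_{b'}[\dot b']+2h\,\Gamma(\hat b-\hat b')+O\big(hN^{-1/2}(\kappa+\kappa'+\varrho_e+\varrho_{e'})\big).\tag{25}$$
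The error collects the other second-order terms, each of which contains a derivative of $m$ or $m'$. The drift is
$$\dot b=\int\frac{d^2z}{2\pi\bar u}\Big[k_x^2(B_2-B+R_1)+k_y^2(B_1-B+R_2)+k_x\!\cdot\!k_yR_{12}\Big]-\chi\frac B{\bar u}.$$

**The drift terms.** Let $O_x$ and $O_y$ be the disks of radius $r'/100$ around $x$ and $y$. Separate the singular parts:
$$\dot b=\int_{O_x}\frac{d^2z}{2\pi}\frac{b_2-b}{|z-x|^2}+\int_{O_y}\frac{d^2z}{2\pi}\frac{b_1-b}{|z-y|^2}+M.$$
Use (8), (10) and $|w_2-1|\lesssim|z-x|/r$ in $O_x$, together with their mirror images. For suitable admissible measures,
$$\|M\|\lesssim\|b\|+\sum_i\int d\nu_i\|b_i\|,\qquad|\mathrm{tr}M|\lesssim m+\sum_i\int d\nu_i\,m_i.$$
Then (16) gives
$$|\Phi_b[M]|\lesssim h\sqrt{d'}\,\frac{\|M\|+\sqrt\kappa\,|\mathrm{tr}M|}m\lesssim h(\eta\kappa+d'/\eta+\varrho_e).$$

For the singular part at $x$, put $h_2=(m_2+m')^{-\theta}$. Then
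$$\Phi(e_2,e')-\Phi-\Phi_b[b_2-b]=\Big(h_2-h+\frac{\theta hm(p_2-1)}{m+m'}\Big)d'+2(h_2-p_2h)\,\mathrm{tr}\big[(\hat b-\hat b')(\hat b_2-\hat b)\big]+h_2d_2.$$
For $p_2\in[\frac12,2]$, the three terms are $O(hN(p_2-1)^2)$, $O(h|p_2-1|\sqrt{Nd_2})$ and $O(hd_2)$. Otherwise each is $O(hNg(p_2))$. In both cases the sum is $O(h\varrho_2)$, which integrates to $O(h\varrho_e)$.

There remains the integral of $\Phi(e_2,e')-\Phi(e,e')$. Modulo translations, the four endpoints have a smooth density proportional to $\Omega r^{-6}\varphi$. The kernel moving $x$ to $z$ is symmetric, and its range does not depend on $x$. Exchanging $x$ and $z$ therefore transfers the difference to the density. This produces a factor $O(|z-x|/r)$, which removes the singularity. By (24), the result is $O(\mathcal D)$.

The other three endpoints are treated in the same way, with the radius $r/100$ for those of $e'$. The motion of the window also contributes $O(\mathcal D)$.

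**The noise term.** Define
$$\vartheta_e(z)=K_{xz}+K_{yz}+(K_{xz}-K_{yz})(w_1-w_2).$$
At the midpoint of $e$ one has $\vartheta_e=0$. At that same point $|\vartheta_{e'}|=8/(5r)$ when $(\alpha,\beta)=(i,1+i)$. By continuity, $|\vartheta_e-\vartheta_{e'}|\ge1/r$ on a disk of radius $cr$ around the midpoint, if the support of $\varphi$ is small enough.

Take $z$ in this disk, and suppose that the four ratios $p_i,p_i'$ lie in $[\frac12,2]$. Let
$$P=\frac{K_{xz}P_1+K_{yz}P_2}{\bar um}-(e\to e').$$
By (11), the kernel-weighted derivative of $\hat b-\hat b'$ equals $i(PT^a-T^aP^\dagger)$, up to an error $O(1/r)$ in $|\cdot|_*$. The derivatives of $m$ and $m'$ belong to this error, by (12) and $\kappa\le N$. Also $|\mathrm{tr}P|\lesssim1/r$.

Next use (13), $\epsilon\le m$ and $\|p_i\hat b_i-\hat b\|^2\lesssim\varrho_i$. They give
$$r^2\big\|P+P^\dagger-\vartheta_e\hat b+\vartheta_{e'}\hat b'\big\|^2\lesssim1+\sum_i(\varrho_i+\varrho_i').$$
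Moreover $\|\vartheta_e\hat b-\vartheta_{e'}\hat b'\|\ge(\sqrt\kappa-C\sqrt{d'})/r$. By the lower bound in (7), $r^2$ times the integrand of $\Gamma(\hat b-\hat b')$ is at least
$$c\kappa-C\Big(1+d'+\sum_i(\varrho_i+\varrho_i')\Big).$$
This remains true if one of the ratios leaves $[\frac12,2]$, since then $\kappa\le N\lesssim\sum_i(\varrho_i+\varrho_i')$. Integrating over the disk,
$$\Gamma(\hat b-\hat b')\ge c\kappa-C(1+d'+\varrho_e+\varrho_{e'}).$$

Insert these estimates in (25) and use (24). With $\eta$ a sufficiently small absolute constant,
$$\frac d{dt}[\![\Phi]\!]_2\ge c\,\mathcal K-C(\mathcal P+\mathcal D+N\mathcal G).\tag{26}$$

### 4.5 A bound at all rapidities

Put $\mathcal C=\mathcal K-c_1[\![\Phi]\!]_2$, so that $|\mathcal C|\lesssim N\mathcal P$. First choose $c_1$ small, so that the term $\mathcal D$ from (26) is absorbed by (23). Then choose $\eta$ in (23) small. For large $N$,
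$$\frac{d\mathcal C}{dt}\le-c(\mathcal K+\mathcal D)+C(\mathcal P+N\mathcal G+N\mathcal S).$$

Now form
$$\mathcal F=\frac{\mathcal P}\theta+\frac A{N^2}\mathcal C,$$
with an absolute constant $A$ large enough to cancel $\mathcal K+\mathcal D$ in (22). The new term in $\mathcal G$ is $O(\mathcal G/N)$, and is absorbed by $-\mathcal G/6$. Also $\mathcal P\le2\theta\mathcal F\le3\mathcal P$. By (19),
$$\frac{d\mathcal F}{dt}\le\frac{C_1\theta}{N^2}\mathcal F+C'(1+t)e^{\theta\Delta t}.$$
The absolute constant $C_1$ is uniform in $\gamma\in[\frac12,\gamma_s]$.

The function $\Delta(\gamma)$ vanishes at $\gamma_s$ and has derivative $-\gamma\chi''<0$. I can therefore choose $\gamma$ so that $\Delta=2C_1/N^2$. Then
$$0<\lambda-v\lesssim N^{-2}.$$

By (3) and Jensen's inequality, $\mathcal F(0)\le C'$ uniformly in $\epsilon$. Integration gives $\mathcal P\le C'(1+t)e^{\theta\Delta t}$. Recall that $\Omega\bar u^\theta=\omega e^{\theta\Delta t}$, and let $\epsilon\to0$ by monotone convergence. With the orientation averaged,
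$$\int d\rho\,\omega(\rho-vt)\,\langle u^{-\theta}\rangle_t\le C'(1+t).\tag{27}$$
Behind the line $\rho=vt$, a typical amplitude is thus at least an inverse power of the rapidity.

## 5 The approach to the black disk

It remains to raise this inverse power to a number close to one. The mechanism is the emission of short daughters, which occurs over a range of $\ln r_1$ proportional to $t$.

Let $L$ be a large final time, and fix $\rho_*\in[0,(2v-\lambda)L]$. Put $\ell=(\lambda L-\rho_*)/3$. In the region $|\rho-\rho_*|\le\ell$, $L-\sqrt L\le t\le L$, one has $-CL\le\rho-vt\le0$. There (14) gives
$$\int d\mu\,\langle u_1\rangle\lesssim\ell.\tag{28}$$

**A comparison principle.** Let $\mathcal Jf=\int d\mu\,[f(e_2)-f(e)]$, where $d\mu$ may be multiplied by any factor in $[0,1]$. Suppose $0\le f\le1$ and
$$\partial_tf\le\mathcal Jf-k(f-f_*)$$
for $\rho\in[\rho_-,\rho_+]$ and $t\ge t_0$, with $f_*\ge0$ and $k\ge L^{1/8}$. Then
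$$f\le f_*+e^{-k(t-t_0)}+e^{(\rho-\rho_+)/2}+e^{(\rho_--\rho)/2}.\tag{29}$$
Indeed, the right side is a supersolution, since $|\mathcal Je^{\pm\rho/2}|\lesssim e^{\pm\rho/2}$. It exceeds one initially and outside the interval. At a positive maximum of the difference, $\partial_t$ would give a non-negative number and $\mathcal J-k$ a negative one.

**One amplification step.** For $\delta\le\frac12$, let $H(u)=(1+u/\delta)^{-4}$. By (12), $|\nabla_1u|_*^2\le8uu_1/N$. Together with (9), this gives for large $N$
$$\nabla_1^2H\le H'(u)(u_2-u)-|H'|u_1(1-u_2)+\tfrac18|H'|u_1.$$
Suppose $u\le\frac14$. If $u_2\le\frac34$, use convexity and $1-u_2\ge\frac14$. If $u_2>\frac34$, use $H'(u)(u_2-u)\le-\frac12|H'|\le-H-\frac14|H'|$. For $u>\frac14$, use convexity and $|H'|\lesssim\delta^4$. Since $|H'|=4H^{5/4}/\delta$, all cases give
$$\nabla_1^2H\le H(u_2)-H(u)-\frac{u_1}{2\delta}H^{5/4}\mathbf 1_{u\le1/4}+C\delta^4u_1.\tag{30}$$

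**The iteration.** Define thresholds and intervals by
$$\delta_0=1/N,\qquad\delta_{j+1}=\max(\delta_j^2,\delta_jL^{-1/2}),\qquad I_j=\rho_*+\ell\,[1-3\cdot2^{-j-2},\,1-2^{-j-1}].$$
Stop at the first $J$ with $\delta_J\le L^{-6/\theta}$. Then $2^J\le C'\ln L$, so the lengths of the intervals and the gaps between them are much larger than $\sqrt L$.

Let $\beta_j$ be the probability that $u<\delta_j$, averaged over $I_j$ and over orientations, and maximized over $L-j-1\le t\le L$. Equation (27) and Markov's inequality give $\beta_J\le C'/L$.

Take a parent within $\sqrt L$ of $I_j$. Let $Z$ be the set of $z$ for which the shorter daughter lies in $I_{j+1}$. Then $\mu(Z)$ is of order $2^{-j}\ell$, and $\mu$ is asymptotically uniform on $Z$ in $\rho_1$ and in angle.

Use (30) with $\delta=\delta_j$, and put $H_*=\max(256\delta_j^4,L^{-1/2})$. Since $H_*\ge H(\frac14)$,
$$u_1H^{5/4}\mathbf 1_{u\le1/4}\ge\delta_{j+1}H_*^{1/4}\big(H-H_*-\mathbf 1_{u_1<\delta_{j+1}}\big).$$
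By (28), the function $f=\langle H\rangle$ obeys
$$\partial_tf\le\mathcal Jf-k(f-H_*-2\beta_{j+1})+C\delta_j^4\ell,\qquad k=\frac{\mu(Z)\,\delta_{j+1}H_*^{1/4}}{2\delta_j}.$$
The definitions ensure both $k\ge L^{1/8}$ and $k\gtrsim2^{-j}\ell\delta_j^2$. Apply (29) for one unit of time, and note that $H\ge1/16$ when $u<\delta_j$. This yields
$$\beta_j\le32\beta_{j+1}+C2^j\delta_j^2+CL^{-1/2}.$$
Since $\delta_j\le N^{-j-1}$ and $32^J\le C'(\ln L)^5$, iteration gives
$$\beta_0\le C/N^2+o(1).$$

**The last step.** Take a parent within $\sqrt L$ of $\rho_*$, and let $Z$ correspond to $I_0$. By (9),
$$\nabla_1^2|S|^2\le|S_2|^2-|S|^2-u_1|S_2|^2+4u_1/N^2.$$
On $Z$, use $u_1|S_2|^2\ge\delta_0(|S_2|^2-\mathbf 1_{u_1<\delta_0})$. Then $f=\langle|S|^2\rangle$ satisfies
$$\partial_tf\le\mathcal Jf-\delta_0\mu(Z)(f-2\beta_0)+C\ell/N^2,$$
where the rate in $\mathcal J$ is multiplied by $1-\delta_0$ on $Z$. As $\delta_0\mu(Z)$ is of order $\ell/N$, eq. (29) gives
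$$\langle|S|^2\rangle_L\le C/N+o(1)\qquad\text{at }\rho=\rho_*.$$
The estimate is uniform in $\rho_*$ and in the orientation. Since $2v-\lambda\ge\lambda-C/N^2$, this proves (5), and hence (6).

Gluon saturation therefore survives the complete evolution, and the BK exponent is correct to $O(1/N_c^2)$ even when the rapidity is sent to infinity first. The result has definite limits. It applies to every solution in the sense of Sect. 2, but I have not constructed such solutions. I have not evaluated $C_*$ and $N_0$, so no numerical bound for $N_c=3$ follows, and I do not claim that the power $N_c^{-2}$ is optimal. Running coupling and the Pomeron loops of Ref. [16] lie outside eq. (2).
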